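\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\DRep}{\mathrm{DRep}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\n}{\natural}
\newcommand{\ep}{\epsilon}
\newcommand{\an}{\langle n\rangle}

\begin{document}

\title{Unstable Representation Homology and Determinantal Syzygies}
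\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest and Ramadoss proved that the stable representation homology of an augmented algebra $A$ is the graded symmetric algebra $\bL[\rHC_\bullet(A)]$ on its reduced cyclic homology. We extend this theorem to every finite dimension $n$, to algebras without augmentation, and to all isotypic components of $\GL_n$. Namely, $\DRep_n(A)$ is quasi-isomorphic to a free module over $\bL[\rHC_\bullet(A)]$, with a twisted differential, whose generators are explicit Schur functors of $A/k$. For the invariant part the generators are indexed by all partitions, and the stable theorem is the contribution of the empty one. For a connected graded algebra, we show that the trace map is bijective in homological degree $i$ and weight $w\le n+i$, and that this range is sharp for all $n$ and $i$. We compute the cokernel of the trace map in degree one and deduce that, for commutative algebras, Procesi's theorem holds in this degree for all $n$. We also prove a presentation of the ideal of trace relations conjectured by Budzik and Gaiotto.
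\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. For an associative $k$-algebra $A$, write $A_n$ for the coordinate ring of the scheme of $n$-dimensional representations of $A$. By theorems of Procesi \cite{P} and Razmyslov \cite{Ra}, the invariants of $\GL_n$ in $A_n$ are generated by characters, and the relations among characters come from antisymmetrization in $n+1$ indices. If $A$ is augmented, with augmentation ideal $\bar A$, the two theorems combine into a presentation
\begin{equation}\label{pres}
\Sym[\rHC_0(A)]\otimes\Sym^{n+1}\bar A\ \to\ \Sym[\rHC_0(A)]\ \to\ A_n^{\GL}\ \to\ 0 .
\end{equation}

Berest, Khachatryan and Ramadoss \cite{BKR} studied a derived version $\DRep_n(A)$ of $A_n$, whose homology $\rH_\bullet(A,n)$ is called representation homology. They extended the characters to a homomorphism
\begin{equation}\label{trace}
\bL\Tr_n:\ \bL[\rHC_\bullet(A)]\to \rH_\bullet(A,n)^{\GL}.
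\end{equation}
The main theorem of Berest and Ramadoss \cite[Theorem~4.2]{BR} says that, for augmented $A$, these maps become an isomorphism onto the homology of the trace subalgebra of $\varprojlim\DRep_n(A)^{\GL}$. For finite $n$, they showed by examples that \eqref{trace} need not be onto. For graded algebras of finite type they proved that it is bijective in weights $\le r$ once $n$ exceeds some unspecified $N(r)$. They asked for the value of $N(r)$ and for the first obstruction to stability, and pointed out that no small complex computing representation homology was available \cite[\S7.5.1]{BR}. Behind these problems lies a more basic one:
\begin{equation}\label{quest}
\textit{What replaces the stabilization theorem when $n$ is finite\,?}
\end{equation}

In this paper we answer \eqref{quest} for arbitrary DG algebras. To describe the answer, let $A$ be an ordinary algebra and put $\bar A=A/k$. If $1\in[A,A]$, then $\rH_\bullet(A,n)=0$, so assume that $1\notin[A,A]$. For a partition $\nu=(a_1,\dots,a_s\,|\,b_1,\dots,b_s)$ in Frobenius notation, let
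\[
\nu\an=(a_1,\dots,a_s\,|\,b_1+n,\dots,b_s+n),
\]
and let $\nu'$ be the transpose of $\nu$. Write $\Sch_{\lambda*\mu}$ for the Schur functor attached to the tensor product of the Specht modules of $\lambda$ and $\mu$. Our main result, Theorem~\ref{main}, gives for every $n\ge1$ a quasi-isomorphism
\begin{equation}\label{model}
\Bigl(\bL[\rHC_\bullet(A)]\otimes\bigoplus_\nu\Sch_{\nu\an*\nu'\an}(\bar A)[\,|\nu|\,]\,,\ D\Bigr)\ \xrightarrow{\ \sim\ }\ \DRep_n(A)^{\GL}
\end{equation}
of DG modules over $\bL[\rHC_\bullet(A)]$. The empty partition contributes the trace map \eqref{trace}, and the partition $(1)$ contributes $\Sym^{n+1}\bar A$. Thus \eqref{model} contains the stabilization theorem and continues \eqref{pres} to all homological degrees. There is a similar formula for the whole of $\DRep_n(A)$ as a $\GL_n$-module. No grading or finiteness assumption is needed, and no summand can be omitted in general.

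We complement this with two results on the trace map itself. The first, Theorem~\ref{range}, gives the exact stable range. One can take $N(r)=r$, and the first obstruction is the $(n+1)$-st symmetric power of the weight one part of $A$. For an ordinary connected graded algebra, \eqref{trace} is bijective in homological degree $i$ and weight $w$ whenever
\begin{equation}\label{rng}
w\le n+i .
\end{equation}
At $w=n+i+1$, injectivity can fail for every $n\ge1$ and $i\ge0$, and surjectivity can fail for every $n\ge1$ and $i\ge1$. In particular, there is no stable range in terms of homological degree alone: for $k\langle x,y,z\rangle/(xyz-xzy)$, the trace map misses a class of degree one for every $n$.

The second, Theorem~\ref{degone}, identifies the cokernel of \eqref{trace} in degree one with the homology of an explicit three-term complex. It follows that for \emph{commutative} algebras the trace map is onto in degree one for all $n$; this can fail in degree two. Applied to a free algebra, the same theorem proves a presentation of the ideal of trace relations conjectured in \cite[\S2.2]{BG}.

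Let us indicate the relation to earlier work. In \cite{BFPRW}, representation homology is identified with the homology of matrix Lie coalgebras, which explains the stabilization theorem as a Koszul dual of the Loday--Quillen--Tsygan theorem. The positive half of \eqref{rng} is elementary, and it is the counterpart of the stability theorem in \cite[\S6]{LQ}; the new point is its sharpness. On the Lie side, the nontrivial isotypic components were computed in the stable limit by Hanlon \cite{Ha} (see also \cite{Co,Do}). Finite $n$ has been studied mostly in gauge theory, where classes outside the image of the trace map are called fortuitous (see \cite{Ch}). Murthy \cite{Mu} expanded the relevant Euler characteristics around their stable values, and Lee \cite{Le} proposed to resolve the trace relations by free modules. Budzik and Gaiotto \cite{BG} conjecture that the finite $n$ homology is a limit of relative homology groups of Lie superalgebras, which would categorify Murthy's expansion. Formula \eqref{model} is an unconditional result with the same aim. Its complex is constructed differently, and we make no claim about this second conjecture of \cite{BG}.

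The proof of \eqref{model} does not pass to the limit $n\to\infty$. We resolve $\DRep_n(A)$ over the algebra of formal traces, and filter the resolution so that the multiplication of $A$ disappears from everything except the coefficients. What remains is built from the Koszul complex on the $\GL_n$-invariant pairings of vectors with covectors. The homology of that complex is known. Its invariant part is Lascoux's resolution of a determinantal ring \cite{La}, and the rest was computed by Sam, Snowden and Weyman \cite{SSW}. Their theorem is the essential outside input.

The paper is organized as follows. Section~\ref{S2} collects the results that we quote. Section~\ref{S3} constructs a canonical resolution of $A$ and relates it to the Koszul complex just mentioned. The main theorem is proved in Section~\ref{S4}. Sections~\ref{S5} and~\ref{S6} treat the stable range and degree one. Section~\ref{S7} is devoted to Euler characteristics and examples.

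\section{Preliminaries}\label{S2}

\subsection{Notation and conventions}
Differentials have degree $-1$, the Koszul sign rule is in force, and $W[p]$ is $W$ with degrees raised by $p$. We write $\bL(W)=\bigoplus_j\bL^j(W)$ for the graded symmetric algebra. DG algebras are unital, nonzero and possibly unbounded. An \emph{ordinary} algebra is one concentrated in degree $0$. We put $\bar A=A/k$, and identify it with the augmentation ideal when $A$ is augmented. As in \cite[\S7.1]{BR}, a \emph{bigraded} DG algebra is a non-negatively graded DG algebra with an additional \emph{weight} grading $A=\bigoplus_{w\ge0}A(w)$, preserved by the differential, such that $A(0)=k$.

All filtrations are increasing, exhaustive and bounded below. Hence a filtered map is a quasi-isomorphism if its associated graded map is one.

For a partition $\lambda$, we denote by $\ell(\lambda)$ its number of rows, by $\Sch_\lambda$ its Schur functor and by $M_\lambda$ its Specht module. If $|\lambda|=|\mu|=m$ and $W$ is a complex, set
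\[
\Sch_{\lambda*\mu}(W)=(M_\lambda\otimes M_\mu\otimes W^{\otimes m})_{\fS_m}.
\]
Throughout, $n\ge1$ and $U=k^n$.

\subsection{Derived representation schemes}\label{drs}
We recall some facts from \cite{BKR,BR}. Suppose that $R$ is a DG algebra which is free, as a graded algebra, on a space $V$. Then $R_n$ is the free graded commutative algebra on the entries $v_{ab}$ of generic $n\times n$ matrices, one for each $v\in V$, depending linearly on $v$. Matrix multiplication defines entries $r_{ab}$ for all $r\in R$, and $d(r_{ab})=(dr)_{ab}$. The matrix trace is a chain map $\Tr:R_\n\to R_n^{\GL}$, where $R_\n=R/[R,R]$. We write $r^\n$ for the class of $r$ in $R_\n$.

If $R\to A$ is a cofibrant resolution, then $\DRep_n(A)=R_n$ and $\rHC_\bullet(A)=\rH_\bullet(R_\n/k)$. These objects and the trace map are independent of $R$ up to quasi-isomorphism, also in the bigraded setting \cite[\S7.5]{BR}. For ordinary algebras, $\rHC_\bullet$ is the usual reduced cyclic homology.

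Call $A$ \emph{tracial} if $1^\n$ is not a boundary in $R_\n$. Every augmented DG algebra is tracial, and an ordinary algebra is tracial exactly when $1\notin[A,A]$. If $A$ is not tracial, then $n=\Tr(1)$ is a boundary in $R_n$, so $\rH_\bullet(A,n)=0$. If $A$ is tracial, we fix a graded splitting $\rH_\bullet(R_\n)=k\oplus\rHC_\bullet(A)$, using the augmentation when there is one. This defines the map \eqref{trace}. Its image does not depend on the splitting.

Now let $R=TV$ be augmented, and put $P(R)=\bL(\bar R_\n)$. The \emph{length} of a monomial is the number of generators from $V$ that it contains. In length $l$, the trace map $P(R)\to R_n^{\GL}$ is the map
\[
(k[\fS_l]\otimes V^{\otimes l})_{\fS_l}\to(\mathrm{End}_{\GL}(U^{\otimes l})\otimes V^{\otimes l})_{\fS_l},
\]
where $\fS_l$ acts on the first factors by conjugation. By Schur--Weyl duality, there is an exact sequence of complexes
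\begin{equation}\label{ses}
0\to K\to P(R)\to R_n^{\GL}\to0
\end{equation}
in which $K$ vanishes in lengths $\le n$. In length $n+1$, the space $K$ is the image of $\bL^{n+1}(V)$ under
\begin{equation}\label{F}
F(v_0\cdots v_n)=\sum_{\sigma\in\fS_{n+1}}\pm\,\mathrm{sgn}(\sigma)\prod_{(i_1\dots i_j)}(v_{i_1}\cdots v_{i_j})^\n .
\end{equation}
Here the product is over the cycles of $\sigma$, and $\pm$ is the Koszul sign. The component of $F(v_0\cdots v_n)$ in $\bL^{n+1}(\bar R_\n)$ is $v_0^\n\cdots v_n^\n$.

\subsection{Littlewood complexes}\label{lit}
A pair of partitions $(\lambda,\mu)$ is \emph{admissible} if $\ell(\lambda)+\ell(\mu)\le n$. It then determines the irreducible $\GL_n$-module $V_{\lambda,\mu}$ with highest weight $(\lambda_1,\lambda_2,\dots,-\mu_2,-\mu_1)$. The \emph{modification rule} (\cite{Ko}, \cite[\S5]{SSW}) assigns to any pair an index $i(\lambda,\mu)\in\Z_{\ge0}\cup\{\infty\}$ and, if the index is finite, an admissible pair $\tau(\lambda,\mu)$.

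For an admissible pair, $i=0$ and $\tau(\lambda,\mu)=(\lambda,\mu)$. Otherwise put $r=\ell(\lambda)+\ell(\mu)-n-1$. Suppose that $r>0$, and that from each of $\lambda,\mu$ one can remove a border strip of $r$ boxes containing the last box of the first column, leaving partitions $\lambda^-,\mu^-$. If the two strips occupy $c$ and $c'$ columns, set
\[
\tau(\lambda,\mu)=\tau(\lambda^-,\mu^-),\qquad i(\lambda,\mu)=i(\lambda^-,\mu^-)+c+c'-1 .
\]
In all other cases $i(\lambda,\mu)=\infty$.

Let $E,E'$ be finite-dimensional vector spaces with chosen bases, and let
\[
\cK(E,E')=\Sym(E\otimes U\oplus E'\otimes U^*)\otimes\bL\bigl((E\otimes E')[1]\bigr).
\]
Denote the basis elements of the three generating spaces by $x_{ia}$, $y_{ja}$ and $\theta_{ij}$, and put $d\theta_{ij}=\sum_ax_{ia}y_{ja}$.

\begin{theorem}[{\cite[\S5]{SSW}, \cite{La}}]\label{ssw}
As a module over $\GL(E)\times\GL(E')\times\GL_n$,
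\[
\rH_p[\cK(E,E')]\cong\bigoplus_{i(\lambda,\mu)=p}\Sch_\lambda E\otimes\Sch_\mu E'\otimes V_{\tau(\lambda,\mu)} .
\]
The pairs with $\tau(\lambda,\mu)=(\varnothing,\varnothing)$ are the pairs $(\nu\an,\nu'\an)$, where $\nu$ is any partition, and $i(\nu\an,\nu'\an)=|\nu|$.
\end{theorem}

The second sentence is Lascoux's theorem; see also \cite[\S6.1]{W}. The complexes and representations involved are defined over $\mathbb Q$, so the theorem holds over $k$.

Take $E=E'=k^m$, and let $\cK_m\subset\cK(E,E')$ be the subcomplex of weight $(1,\dots,1)$ for both diagonal tori. Permutation matrices act diagonally on $E$ and $E'$, so $\fS_m\times\GL_n$ acts on $\cK_m$. The $(1,\dots,1)$ weight space of $\Sch_\lambda(k^m)$ is $M_\lambda$ if $|\lambda|=m$, and is zero otherwise. For a complex $W$ we therefore have
\begin{equation}\label{T}
\cT_n(W):=\bigoplus_{m\ge0}\bigl(\rH_\bullet(\cK_m)\otimes W^{\otimes m}\bigr)_{\fS_m}
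=\bigoplus_{\substack{|\lambda|=|\mu|\\ i(\lambda,\mu)<\infty}}\Sch_{\lambda*\mu}(W)[i(\lambda,\mu)]\otimes V_{\tau(\lambda,\mu)} .
\end{equation}
We call $m=|\lambda|$ the \emph{order} of a summand. The part of order zero is $k$, and
\begin{equation}\label{Tinv}
\cT_n(W)^{\GL}=\bigoplus_\nu\Sch_{\nu\an*\nu'\an}(W)[\,|\nu|\,].
\end{equation}
The summand of $\nu$ has order $|\nu|+sn$, where $s$ is the number of diagonal boxes of $\nu$.

\subsection{The perturbation lemma}\label{hpl}
A \emph{contraction} of a complex $(X,d)$ onto $(X',d')$ consists of chain maps $\iota:X'\to X$ and $\pi:X\to X'$, and a homotopy $h$, such that $\pi\iota=1$, $\iota\pi-1=dh+hd$, and $h^2$, $h\iota$, $\pi h$ vanish. Suppose that $(d+\delta)^2=0$ and that $h\delta$ is locally nilpotent. Then
\begin{equation}\label{pert}
D=d'+\sum_{j\ge0}\pi\,\delta\,(h\delta)^j\iota
\end{equation}
is a differential on $X'$, and $\sum_{j\ge 0}(h\delta)^j\iota:(X',D)\to(X,d+\delta)$ is a homotopy equivalence. See \cite{Cr}.

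\section{Words and cyclic words}\label{S3}

\subsection{Strings}
Let $\Xi$ be the acyclic complex spanned by a symbol $\ep$ of degree $1$ and the symbol $\kappa=d\ep$. For a complex $W$, a \emph{string} of order $m\ge1$ is a tensor
\[
w_1\,\xi_1\,w_2\cdots\xi_{m-1}\,w_m\in W\otimes(\Xi\otimes W)^{\otimes(m-1)},\qquad\xi_j\in\{\ep,\kappa\}.
\]
A string without $\kappa$ is a \emph{word}; we write words in square brackets and denote their span by $\cB(W)$. Reading $\kappa$ as a product sign, we identify the span of all strings with the augmentation ideal of the free algebra $T(\cB(W))$. This makes $T(\cB(W))$ a DG algebra, which we call $R^0(W)$.

\emph{Cyclic strings} of order $m\ge 1$ are defined in the same way, as elements of $((W\otimes\Xi)^{\otimes m})_{\Z/m}$. Those containing a $\kappa$ span the subcomplex $\overline{R^0(W)}_\n$. The others, called \emph{cyclic words}, span the quotient complex $\cC(W)$. Replacing one $\ep$ by $\kappa$ in all possible ways gives the connecting map $\partial:\cC(W)\to R^0(W)_\n$, of degree $-1$.

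Since $\Xi$ is acyclic and $k$ has characteristic zero, we have the following.
\begin{equation}\label{acyc}
\begin{gathered}
\text{Strings of any order $m\ge2$ form an acyclic complex,}\\
\text{and so do cyclic strings of any order $m\ge1$.}
\end{gathered}
\end{equation}

\subsection{A canonical resolution}\label{canres}
Now let $W=A$ be a DG algebra. We change the differential on strings and cyclic strings by using the rule
\[
\ep\mapsto\kappa-\odot ,
\]
where $\odot$ means that the two adjacent letters are multiplied in $A$. For a cyclic string of order one, the term with $\odot$ is omitted. The new differential has square zero. Indeed, the operations $\kappa$ and $\odot$ at two different places commute by associativity, so the two orders of replacing two symbols $\ep$ cancel. Moreover $d_A$ is a derivation of $\odot$. From now on $T(\cB(A))$ and $\cC(A)$ carry the new differential. We still have $d\partial+\partial d=0$, and $\cC(A)[-1]$ is Connes' complex.

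Let $J\subset T(\cB(A))$ be the ideal generated by $[1]-1$ and by the words of order $\ge2$ that contain the letter $1$. Let $\mathcal D\subset\cC(A)$ be the span of the cyclic words of order $\ge2$ that contain the letter $1$. Put
\[
R=T(\cB(A))/J,\qquad\widetilde\cC=\cC(A)/\mathcal D,\qquad\overline\cC=\widetilde\cC/k(1\ep),\qquad C(A)=\widetilde\cC[-1].
\]
We write the elements of $C(A)$ as $s^{-1}c$, with $ds^{-1}c=-s^{-1}dc$, and set $\mathbf 1=s^{-1}(1\ep)$. The algebra $R$ is a form of the bar-cobar resolution for algebras without augmentation (cf.\ \cite{Po}).

Fix a splitting of graded vector spaces $A=k\oplus\bar A$. It gives identifications of graded objects
\[
R=T(\cB(\bar A)),\qquad\overline\cC=\cC(\bar A),
\]
so both are graded by order.

\begin{lemma}\label{res}
$(a)$ The ideal $J$ and the subspace $\mathcal D$ are stable under the differential. The differentials of $R$ and $\overline\cC$ differ from those of $R^0(\bar A)$ and $\cC(\bar A)$ by terms that strictly lower the order.

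$(b)$ The map $R\to A$ that sends $[a]$ to $a$ and all longer words to zero is a cofibrant resolution.

$(c)$ The map $C(A)\to R_\n$, $s^{-1}c\mapsto\partial c$, is a quasi-isomorphism taking $\mathbf 1$ to $1^\n$.
\end{lemma}

\begin{proof}
$(a)$ Differentiate a word or cyclic word of order $\ge2$ containing the letter $1$. If this letter stands between two symbols $\ep$, the two terms in which it is multiplied into a neighbour cancel. If it stands at the end of a word, the two terms produced by the adjacent $\ep$ add up to a multiple of $[1]-1$. Every other term contains the letter $1$ inside a word or cyclic word of order $\ge2$. This proves stability. The extra terms in the differentials come from $\odot$ and from the scalar part of $d_A$, and these reduce the number of letters.

$(b)$ The map is a morphism of DG algebras. Filter $R$ by order and $A$ by $k\subset A$. The associated graded map $R^0(\bar A)\to k\oplus\bar A$ is a quasi-isomorphism by \eqref{acyc}. To see that $R$ is cofibrant, adjoin the words by increasing order, taking in each order first the cycles of the internal differential and then a complement. The differential of each generator then involves only earlier generators.

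$(c)$ The map is well defined because $\partial\mathcal D$ vanishes in $R_\n$. On the associated graded objects it is the identity of $k$ in order zero. In positive order, its cone is the complex of cyclic strings in $\bar A$, which is acyclic by \eqref{acyc}.
\end{proof}

\subsection{Comparison with Littlewood complexes}
For a complex $W$, consider the commutative DG algebra
\[
Y_n(W)=\bL(\cC(W))\otimes R^0(W)_n .
\]
It contains $R^0(W)_n$ as a DG subalgebra, and its differential on a cyclic word is $c\mapsto d_Wc+\Tr(\partial c)$.

\begin{proposition}\label{Y}
There is a $\GL_n$-equivariant isomorphism of complexes, natural in $W$ and preserving the order,
\[
Y_n(W)\cong\bigoplus_{m\ge0}(\cK_m\otimes W^{\otimes m})_{\fS_m}.
\]
\end{proposition}

\begin{proof}
Represent a monomial of $\cK_m$ by an oriented graph on the vertices $1,\dots,m$. A factor $\theta_{ij}$ is an edge from $i$ to $j$. A factor $x_{ib}$ is an outgoing half-edge at $i$ labelled $b$, and $y_{ja}$ is an incoming half-edge at $j$ labelled $a$. The weight condition says that each vertex has exactly one outgoing and one incoming half-edge, counting those that belong to edges. So the graph is a disjoint union of oriented cycles and oriented paths with labelled ends.

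Disjoint union makes the right-hand side a commutative DG algebra. Since each graph decomposes uniquely into components, this algebra is freely generated by the contributions of connected graphs. The group $\fS_m$ acts simply transitively on the paths with $m$ vertices and given end labels. It acts transitively on the cycles with $m$ vertices, with stabilizer $\Z/m$. Therefore the assignments
\begin{align*}
[w_1\ep w_2\cdots\ep w_m]_{ab}&\ \mapsto\ y_{1a}\,w_1\,\theta_{12}\,w_2\cdots\theta_{m-1,m}\,w_m\,x_{mb},\\
(w_1\ep\cdots w_m\ep)&\ \mapsto\ w_1\,\theta_{12}\cdots w_m\,\theta_{m1}
\end{align*}
identify the generators of the two algebras. On the right, the letters $w_j$ are to be moved past the $\theta$'s by the Koszul rule.

The differential of $\cK_m$ replaces an edge $\theta_{ij}$ by $\sum_cx_{ic}y_{jc}$. For a path, this cuts the word in two and multiplies the corresponding matrices. For a cycle, it opens the cycle and takes the trace. In both cases it is the rule $\ep\mapsto\kappa$. The signs agree because each odd symbol $\theta$ occupies the position of the corresponding $\ep$. Equivariance is clear, the two matrix indices transforming in $U^*$ and $U$.
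\end{proof}

\section{Unstable theorem}\label{S4}

\subsection{Main theorem}
We keep the notation of Section~\ref{canres}, so that $\DRep_n(A)=R_n$. Let
\[
S=\bL(C(A))/(\mathbf 1-n).
\]
The rule $s^{-1}c\mapsto\Tr(\partial c)$ defines a morphism of commutative DG algebras $S\to R_n^{\GL}$. We let $\GL_n$ act trivially on $S$, and give $S$ order zero.

\begin{theorem}\label{main}
Let $A$ be a DG algebra with a graded splitting $A=k\oplus\bar A$, and let $n\ge1$.

$(a)$ There is a DG $S$-module $\cL_n(A)=(S\otimes\cT_n(\bar A),D)$, in which $D$ differs from the tensor product differential by an $S$-linear map that strictly lowers the order, and a quasi-isomorphism of DG $S$-modules
\[
\cL_n(A)\xrightarrow{\ \sim\ }\DRep_n(A),\qquad1\mapsto1 .
\]
Both are $\GL_n$-equivariant, and are functorial for morphisms that preserve the splittings.

$(b)$ If $A$ is not tracial, then $\rH_\bullet(A,n)=0$. If $A$ is tracial, there is a quasi-isomorphism
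\[
\bigl(\bL[\rHC_\bullet(A)]\otimes\cT_n(\rH_\bullet(\bar A)),\,D\bigr)\xrightarrow{\ \sim\ }\DRep_n(A),
\]
where $D$ strictly lowers the order. This map and $D$ are $\bL[\rHC_\bullet(A)]$-linear and $\GL_n$-equivariant, and the part of order zero induces $\bL\Tr_n$.

If $A$ has an additional grading compatible with the splitting, all these maps can be chosen to preserve it.
\end{theorem}

Taking invariants in $(b)$ and using \eqref{Tinv}, we obtain \eqref{model}.

\subsection{Proof of Theorem~\ref{main}}
The proof has three steps.

\subsubsection{Resolving over the algebra of traces}
For $c\in\widetilde\cC$, put
\[
\Delta(c)=1\otimes\Tr(\partial c)-s^{-1}c\otimes1\ \in\ S\otimes R_n .
\]
We have $\Delta(1\ep)=n-n=0$, so $\Delta$ is defined on $\overline\cC$. It satisfies $d\Delta+\Delta d=0$. Hence
\[
M=S\otimes\bL(\overline\cC)\otimes R_n
\]
is a commutative DG algebra, containing $S\otimes R_n$, whose differential on $c\in\overline\cC$ is $dc+\Delta(c)$. The algebra map $M\to R_n$ that is the trace on $S$, zero on $\overline\cC$ and the identity on $R_n$ is an equivariant morphism of DG $S$-algebras.

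This map is a quasi-isomorphism. Indeed, $S$ is free as a graded commutative algebra on the elements $s^{-1}c$ with $c\in\cC(\bar A)$. By a translation of generators, $S\otimes R_n$ is free over $R_n$ on $\Delta(\overline\cC)$. Thus
\[
M\cong R_n\otimes\bL(\overline\cC\oplus\Delta(\overline\cC))
\]
as DG algebras, and the subcomplex $\overline\cC\oplus\Delta(\overline\cC)$ is the cone of an isomorphism. So the inclusion $R_n\subset M$ is a quasi-isomorphism, and our map is a left inverse of it.

\subsubsection{Contracting the Littlewood complexes}
As a graded algebra, $M=S\otimes Y_n(\bar A)$. Its differential has the form
\[
d_S\otimes1+1\otimes d_Y+\delta ,
\]
where $\delta$ is an $S$-linear derivation that strictly lowers the order. To see this, apply Lemma~\ref{res}$(a)$. Of the two terms of $\Delta(c)$, the term $\Tr(\partial c)$ belongs to $d_Y$, while $s^{-1}c$ lies in $S$ and so has order zero.

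Finite-dimensional rational representations of $\fS_m\times\GL_n$ are semisimple. We can therefore choose, once and for all, an equivariant contraction of each $\cK_m$ onto its homology, equal to the identity for $m=0$. By Proposition~\ref{Y} and \eqref{T}, these give an order-preserving equivariant contraction of $Y_n(W)$ onto $\cT_n(W)$, natural in $W$. Take $W=\bar A$ and extend the contraction $S$-linearly.

The operator $h\delta$ lowers the order, so it is locally nilpotent. The perturbation lemma now gives the differential $D$ and a homotopy equivalence $\cL_n(A)\to M$. By \eqref{pert}, they have the stated linearity, equivariance and naturality, and the perturbation of the differential lowers the order. The equivalence sends $1$ to $1$, since $\delta(1)=0$. Composing it with $M\to R_n$ proves $(a)$.

\subsubsection{Passing to homology}
The non-tracial case was treated in Section~\ref{drs}. If $A$ is tracial, Lemma~\ref{res}$(c)$ shows that $\mathbf 1$ is not a boundary. So there is a decomposition of complexes
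\[
C(A)=k\mathbf 1\oplus H\oplus N,
\]
where $N$ is contractible and $H\cong\rHC_\bullet(A)$ has zero differential and represents the splitting fixed in Section~\ref{drs}. Then $S=\bL(H)\otimes\bL(N)$.

By the K\"unneth formula, $\bL(N)\otimes\Sch_{\lambda*\mu}(\bar A)$ has homology $\Sch_{\lambda*\mu}(\rH_\bullet(\bar A))$. Choose a contraction of each of these complexes onto its homology, with $\iota(1)=1$ in order zero. Together they form an order-preserving equivariant contraction of $\bL(N)\otimes\cT_n(\bar A)$ onto $\cT_n(\rH_\bullet(\bar A))$. Extend it $\bL(H)$-linearly, and apply the perturbation lemma to the order-lowering part of the differential of $\cL_n(A)$. This proves $(b)$.

In the presence of an additional grading, every choice above can be made homogeneous. \qed

\subsection{Consequences}
For a vector space $W$ in degree zero, let $\cT_{n,p}(W)$ be the part of $\cT_n(W)$ of degree $p$.

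\begin{corollary}\label{ss}
For an ordinary tracial algebra $A$, there is a $\GL_n$-equivariant first quadrant spectral sequence
\[
E^1_{pq}=\bL[\rHC_\bullet(A)]_q\otimes\cT_{n,p}(\bar A)\ \Longrightarrow\ \rH_{p+q}(A,n),
\]
whose edge map is $\bL\Tr_n$. It is functorial for augmented algebras.
\end{corollary}

\begin{proof}
The algebra $S$ is non-negatively graded, and $D-d_S$ is $S$-linear of degree $-1$. So $D-d_S$ strictly lowers $p$. Filter $\cL_n(A)$ by $p$.
\end{proof}

\begin{corollary}\label{isot}
Let $A$ be a bigraded DG algebra, and let $(\alpha,\beta)$ be an admissible pair with $|\alpha|=|\beta|$. In weights $\le|\alpha|+n-\ell(\alpha)-\ell(\beta)$,
\[
\mathrm{Hom}_{\GL_n}(V_{\alpha,\beta},\rH_\bullet(A,n))\cong\bL[\rHC_\bullet(A)]\otimes\Sch_{\alpha*\beta}(\rH_\bullet(\bar A)).
\]
\end{corollary}

\begin{proof}
Suppose that one step of the modification rule takes $(\lambda,\mu)$ to $(\alpha,\beta)$ by removing strips of $r$ boxes. Then
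\[
r+n+1=\ell(\lambda)+\ell(\mu)\le\ell(\alpha)+\ell(\beta)+2r .
\]
Hence every summand of \eqref{T} of type $V_{\alpha,\beta}$, other than the one indexed by $(\alpha,\beta)$, has order at least $|\alpha|+n+1-\ell(\alpha)-\ell(\beta)$. Its weights are at least its order. In the stated weights only the summand $(\alpha,\beta)$ is left, and $D$ vanishes on it because $D$ lowers the order.
\end{proof}

\subsubsection{Remarks}
1. Theorem~\ref{main} implies the stabilization theorem. Apply it to a free graded algebra $R=TV$, with $V$ in weight one. By \eqref{Tinv}, the map $P(R)\to R_n^{\GL}$ is bijective in weights $\le n$. So $P(R)$ embeds in $\varprojlim R_n^{\GL}$, which is the assertion \cite[Proposition~4.3]{BR} to which \cite[Theorem~4.2]{BR} is reduced.

2. The Weyl algebra is used in \cite[\S4.4.4]{BR} to show that the augmentation hypothesis cannot simply be dropped. By Theorem~\ref{main}$(b)$, the only obstacle for ordinary algebras is the relation $1\in[A,A]$.

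3. The model cannot be made smaller in general. Let $A=k\oplus W$ with $W^2=0$ and $W$ in weight one. On $\cT_n(W)$, order and weight coincide. Since $D$ preserves the weight and lowers the order, its coefficients lie in the augmentation ideal of $\bL[\rHC_\bullet(A)]$. So the model is minimal, and $\cT_n(W)$ is the homology of the derived tensor product of $\DRep_n(A)$ with $k$ over $\bL[\rHC_\bullet(A)]$.

\section{The stable range}\label{S5}

\begin{theorem}\label{range}
Let $A$ be a bigraded DG algebra, and let $n\ge1$.

$(a)$ The map $\bL\Tr_n$ is bijective in weights $\le n$. In weight $n+1$ it is surjective, with kernel $\bL^{n+1}[\rH_\bullet(A(1))]$.

$(b)$ If $A$ is ordinary, then $\bL\Tr_n$ is bijective in degree $i$ and weight $w$ whenever $w\le n+i$.

$(c)$ The bound in $(b)$ is sharp for every $n$ and $i$. In degree $i\ge0$ and weight $n+i+1$, the map $\bL\Tr_n$ is not injective for $A=k[x_0,\dots,x_i]$. For $i\ge1$, it is not surjective in that degree and weight for
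\[
A=B[u_1,\dots,u_{i-1}],\qquad B=k\langle x,y,z\rangle/(xyz-xzy).
\]
Here all generators have weight one and the $u_j$ are central.
\end{theorem}

\subsection{Proof of $(a)$ and $(b)$}
Apply \eqref{ses} to the resolution $R=TV$ of Section~\ref{canres}, where $V=\cB(\bar A)$. The generators have positive weight, and $V(1)=A(1)$. Thus $K(w)=0$ for $w\le n$, and $K(n+1)\cong\bL^{n+1}(A(1))$. The inclusion of $K(n+1)$ is split by the projection of $P(R)$ onto $\bL^{n+1}(\bar R_\n)$, which is a chain map. This proves $(a)$.

If $A$ is ordinary, a word of order $m$ has degree $m-1$ and weight $\ge m$. So a monomial of degree $i$ and weight $w$ has length $\le w-i$. Let $w\le n+i$. Then $K_i(w)=0$, which gives injectivity.

For surjectivity, it suffices to show that no nonzero element of $K_{i-1}(w)$ is a boundary in $P(R)$. Such an element has length exactly $n+1$. By \eqref{F}, it has a nonzero component in $\bL^{n+1}(\bar R_\n)$. On the other hand, $P(R)_i(w)$ is spanned by monomials of length $\le n$, so it lies in $\bigoplus_{j\le n}\bL^j(\bar R_\n)$. The differential preserves this subspace, and $(b)$ follows. \qed

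\subsection{Adjoining a central variable}
The next lemma moves a failure of stability along the line $w=n+i+1$. Its proof is a version of Cartan's homotopy formula for the Euler vector field.

\begin{lemma}\label{susp}
Let $A$ be an ordinary bigraded algebra, let $u$ be a central variable of weight one, and let $w>0$. The kernel and cokernel of $\bL\Tr_n$ for $A$ in degree $i$ and weight $w$ are direct summands of the kernel and cokernel of $\bL\Tr_n$ for $A[u]$ in degree $i+1$ and weight $w+1$.
\end{lemma}

\begin{proof}
Let $R=TV$ be a bigraded free resolution of $A$. Let $R'$ be the free algebra on $V\oplus\sigma V\oplus ku$, where $\sigma$ raises both degree and weight by one. Extend $\sigma$ to a derivation $R\to R'$, and extend the differential of $R$ by
\[
du=0,\qquad d(\sigma v)=uv-vu-\sigma(dv).
\]
Then $d\sigma+\sigma d=[u,-]$ on $R$, because both sides are derivations that agree on $V$. It follows that $d^2=0$.

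We claim that the map $R'\to R[u]$ that kills $\sigma V$ is a quasi-isomorphism, so that $R'$ is a free resolution of $A[u]$. Filter by the total degree of the letters from $V$, counting $\sigma v$ as $v$. This reduces the claim to the case $d_R=0$. In that case, fix a basis of $V$, and attach to each monomial the word obtained by writing $uv$ in place of each $\sigma v$. Filter by the number of pairs in this word consisting of a letter $u$ and a letter from $V$ to its right. The associated graded differential is $\sigma v\mapsto uv$. The monomials with a given word span a tensor product of acyclic two-term complexes, one for each subword $uv$; these subwords are disjoint. The homology therefore has as a basis the words $v_1\cdots v_ju^r$, which form a basis of $R[u]$. This proves the claim.

Let $\varpi:R'\to R$ be the DG algebra map that fixes $V$ and kills $u$ and $\sigma V$. Let $\gamma:R'\to R$ be the derivation along $\varpi$, of degree $-1$, defined by
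\[
\gamma(v)=\gamma(u)=0,\qquad\gamma(\sigma v)=\mathrm{wt}(v)\,v .
\]
The composite $\gamma\sigma$ is a derivation of $R$, equal to multiplication by the weight. A check on generators then gives $d\gamma+\gamma d=0$.

A derivation $\vartheta$ along an algebra map acts on formal traces and on matrix entries by $r^\n\mapsto\vartheta(r)^\n$ and $r_{ab}\mapsto\vartheta(r)_{ab}$. These actions commute with the trace map. The derivation $[u,-]$ acts by zero on $P(R)$, hence also on its quotient $R_n^{\GL}$. So $\sigma$ and $\gamma$ induce chain maps, in opposite directions, between the two arrows
\[
P(R)\to R_n^{\GL}\qquad\text{and}\qquad P(R')\to(R'_n)^{\GL}.
\]
In weight $w$ the composite $\gamma\sigma$ is multiplication by $w$, and the lemma follows.
\end{proof}

\subsection{Proof of $(c)$}
By $(a)$, the trace map of $k[x_0]$ has a nonzero kernel in degree $0$ and weight $n+1$. By Lemma~\ref{susp}, it remains to find a class in $\rH_1(B,n)^{\GL}$, of weight $n+2$, outside the image of the trace map.

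Choose a bigraded free resolution $R$ of $B$ with generators $x,y,z$ in degree $0$ and a single generator $t$ in degree $1$, of weight $3$, with $dt=x[y,z]$. Define $e_j\in P(R)$ by
\[
\sum_{j\ge0}e_jq^j=\exp\sum_{r\ge1}(-1)^{r-1}(x^r)^\n q^r/r .
\]
The images of the $e_j$ in $R_n$ are the coefficients of $\det(1+qX)$, where $X=(x_{ab})$. Put
\[
\eta=\sum_{j=1}^n(-1)^j\,e_{n-j}\,(x^{j-1}t)^\n .
\]
Since $[y,z]^\n=0$, we have
\[
d\eta=\sum_{j=0}^n(-1)^j\,e_{n-j}\,(x^j[y,z])^\n .
\]
By the Cayley--Hamilton theorem, $d\eta$ lies in $K$. So the image of $\eta$ in $R_n^{\GL}$ is a cycle, and the connecting map of \eqref{ses} sends its class to the class of $d\eta$.

The component of $d\eta$ in $\bL^n(\bar R_\n)$ is
\[
-(x^\n)^{n-1}(xyz-xzy)^\n/(n-1)!\ \ne\ 0 .
\]
A monomial of degree $1$ and weight $n+2$ contains $t$ once, so it has length $n$. Hence $K_1(n+2)=0$, and $d\eta$ is nonzero in $\rH_0(K)$. The class of $\eta$ is therefore not in the image of $\bL\Tr_n$. \qed

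\section{Procesi theorem in degree one}\label{S6}

\subsection{The syzygy complex}
Let $A$ be an ordinary augmented algebra, and put $P_0=\Sym(\bar A/[\bar A,\bar A])$. Formula \eqref{F}, applied to any number of elements of $\bar A$, defines a linear map $F:\Sym(\bar A)\to P_0$. For $a\in\bar A$, let $l_a$ and $r_a$ be the derivations of $\Sym(\bar A)$ that extend left and right multiplication by $a$ on $\bar A$. Sorting permutations according to the successor, or the predecessor, of $a$ gives the classical recursion
\begin{equation}\label{rec}
F(a\cdot g)=a^\n F(g)-F(l_ag)=a^\n F(g)-F(r_ag),\qquad g\in\Sym(\bar A).
\end{equation}
Here $a\cdot g$ is the product in $\Sym(\bar A)$. Define elements of $P_0\otimes\Sym(\bar A)$ by
\[
\rho_l(a\otimes g)=a^\n\otimes g-1\otimes l_ag,\qquad\rho_r(a\otimes g)=a^\n\otimes g-1\otimes r_ag .
\]
For a vector space $W$, let
\[
Z(W)=\ker\bigl(W\otimes\Sym^{n+1}W\to\Sym^{n+2}W\bigr)\cong\Sch_{(n+1,1)}W .
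\]
By \eqref{rec}, we have a complex of $P_0$-modules
\begin{equation}\label{syz}
P_0\otimes Z(\bar A)^{\oplus2}\xrightarrow{(\rho_l,\rho_r)}P_0\otimes\Sym^{n+1}\bar A\xrightarrow{\ F\ }P_0 .
\end{equation}

\begin{theorem}\label{degone}
For every ordinary augmented algebra $A$ and every $n\ge1$, the cokernel of $\bL\Tr_n$ in degree one is isomorphic to the middle homology of \eqref{syz}. The cokernel of $F$ in \eqref{syz} is $A_n^{\GL}$.
\end{theorem}

\begin{proof}
In the invariant part of the spectral sequence of Corollary~\ref{ss}, we have $E^2_{00}=A_n^{\GL}$, and the cokernel in question is $E^\infty_{10}=E^2_{10}$. The bottom row of $E^1$ is a complex of $P_0$-modules $P_0\otimes\cT_{n,p}(\bar A)^{\GL}$, functorial in $A$. By \eqref{Tinv},
\[
\cT_{n,1}(W)^{\GL}=\Sym^{n+1}W,\qquad\cT_{n,2}(W)^{\GL}\cong Z(W)^{\oplus2},
\]
and the terms with $p\ge3$ have order $\ge n+3$. It suffices to show that the first differential is a nonzero multiple of $F$, and that the second has the same image as $(\rho_l,\rho_r)$.

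First let $A=TV$, with $V$ in weight one. Cyclic and representation homology vanish in positive degrees, so the bottom row is a resolution of $A_n^{\GL}$. In weight $n+1$, its differential therefore maps $\Sym^{n+1}V$ isomorphically onto $F(\Sym^{n+1}V)$, naturally in $V$. A natural automorphism of $\Sym^{n+1}$ is a scalar. So this differential is $cF$, with $c\ne0$ independent of $V$.

Now take the canonical map $T(\bar A)\to A$ for an arbitrary $A$. It maps the generators $V=\bar A$ identically onto $\bar A$. By functoriality and $P_0$-linearity, the first differential is $cF$ for all $A$.

Return to $A=TV$. In weight $n+2$, the second differential maps $Z(V)^{\oplus2}$ isomorphically onto the kernel of $F$. The map $(\rho_l,\rho_r)$ also sends $Z(V)^{\oplus2}$ into this kernel, and we claim that it is injective there. Suppose that $\rho_l(z)+\rho_r(z')=0$. The component in $V\otimes\Sym^{n+1}V$ shows that $z'=-z$. For independent $x,y\in V$,
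\[
(\rho_r-\rho_l)\bigl(x\otimes(x^{\cdot n}\cdot y)-y\otimes x^{\cdot(n+1)}\bigr)=(n+2)\,1\otimes(x^{\cdot n}\cdot[x,y])\ne0 ,
\]
where the dots denote products in the symmetric algebra. Since $Z(V)$ is zero or an irreducible $\GL(V)$-module, $\rho_r-\rho_l$ is injective on it. Thus $z=0$, as claimed.

So the two maps have the same image on $Z(V)^{\oplus2}$. This follows by counting dimensions when $V$ is finite-dimensional, and by a direct limit in general. Using $T(\bar A)\to A$ once more, we conclude that their images agree for every $A$.
\end{proof}

\subsection{Commutative algebras}

\begin{corollary}\label{comm}
For every ordinary commutative algebra $A$ and every $n\ge1$, the map $\bL\Tr_n$ is surjective in degrees $0$ and $1$.
\end{corollary}

\begin{proof}
The map $S\to R_n^{\GL}$ of Section~\ref{S4} commutes with direct limits and with extension of the base field. A finitely generated commutative algebra acquires an augmentation over a finite extension of $k$. We may therefore assume that $A$ is augmented. Degree zero is then covered by the last assertion of Theorem~\ref{degone}.

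We have $P_0=\Sym(\bar A)$. Filter \eqref{syz} by polynomial degree, giving $\Sym^{n+1}\bar A$ degree $n+1$ and $Z(\bar A)$ degree $n+2$. In the associated graded complex, $F$ becomes multiplication, and each of $\rho_l,\rho_r$ is induced by the inclusion $Z(\bar A)\subset\bar A\otimes\Sym^{n+1}\bar A$. This complex is exact in the middle, since the relations among the monomials of degree $n+1$ in a polynomial ring are generated by linear ones. Hence \eqref{syz} is exact in the middle, and Theorem~\ref{degone} applies.
\end{proof}

Example $(b)$ in Section~\ref{ex} shows that the corollary does not extend to degree two.

\subsection{A presentation of the trace relations}
Let $A=TV$ be free, and let $K\subset P_0$ be the ideal of all trace identities of $n\times n$ matrices. Following \cite[\S2.2]{BG}, let $\mathcal R_>$ be the quotient of the $P_0$-module $\bigoplus_{j>n}P_0\otimes\Sym^j\bar A$ by the relations
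\begin{equation}\label{ole}
1\otimes(a\cdot g)=\rho_l(a\otimes g)=\rho_r(a\otimes g),\qquad a\in\bar A,\quad g\in\Sym^j\bar A,\quad j>n .
\end{equation}
These are the open loop equations of \cite{BG}. The following statement was conjectured there.

\begin{corollary}
The map $F$ induces an isomorphism $\mathcal R_>\cong K$.
\end{corollary}

\begin{proof}
By \eqref{rec}, $F$ is defined on $\mathcal R_>$. By \eqref{ole} and induction on $j$, the map $P_0\otimes\Sym^{n+1}\bar A\to\mathcal R_>$ is onto. The relations with $j=n+1$ show that it kills $\rho_l(Z(\bar A))$ and $\rho_r(Z(\bar A))$. Since $\rH_1(A,n)=0$, Theorem~\ref{degone} shows that the composite $P_0\otimes\Sym^{n+1}\bar A\to\mathcal R_>\to P_0$ has image $K$, and that its kernel is generated by these same elements. The result follows.
\end{proof}

\section{Euler characteristics and examples}\label{S7}

Let $A$ be a bigraded DG algebra whose homology is finite-dimensional in each weight. Denote by $\chi(-,q)$ the Euler characteristic graded by weight, and put $\phi(q)=\chi(\rH_\bullet(\bar A),q)$. Theorem~\ref{main} gives
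\begin{equation}\label{euler}
\frac{\chi(\rH_\bullet(A,n)^{\GL},q)}{\chi(\bL[\rHC_\bullet(A)],q)}
=\sum_\nu\frac{(-1)^{|\nu|}}{m!}\sum_{\sigma\in\fS_m}\chi^{\nu\an}(\sigma)\,\chi^{\nu'\an}(\sigma)\prod_{c}\phi(q^{|c|}).
\end{equation}
Here $m=|\nu\an|$, the function $\chi^\lambda$ is the character of $M_\lambda$, and $c$ runs over the cycles of $\sigma$. The partitions with $s$ diagonal boxes contribute $O(q^{s(s+n)})$. Thus \eqref{euler} is an expansion of the Molien--Weyl integral of \cite[\S7.6]{BR} of the kind found by Murthy \cite{Mu}.

\subsection{Examples}\label{ex}
$(a)$ Let $A=k[x]/(x^2)$. The space $\rHC_\bullet(A)$ has a basis $c_0,c_1,\dots$, with $c_j$ of degree $2j$ and weight $2j+1$ \cite[\S4.3]{LQ}. Since $\bar A$ is one-dimensional, $\Sch_{\lambda*\mu}(\bar A)$ is one-dimensional if $\lambda=\mu$ and zero otherwise. So the model \eqref{model} is a free $k[c_0,c_1,\dots]$-module with one generator $\xi_\nu$ for each self-conjugate partition $\nu$. Decomposing $\nu$ into its diagonal hooks, we get
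\[
\chi(\rH_\bullet(A,n)^{\GL},q)=\prod_{j\ge0}\frac{1-q^{n+2j+1}}{1-q^{2j+1}} .
\]

In weight $n+4$, the degree $3$ part of the model has basis $c_1\xi_{(1)}$, $c_0\xi_{(2,1)}$. The degree $2$ part is spanned by $c_0^{n+1}c_1$. The degree $4$ part has order zero, so $D$ vanishes on it. Hence $\rH_3(A,n)^{\GL}\ne0$. As $\bL[\rHC_\bullet(A)]$ is concentrated in even degrees, the trace map fails to be onto in degree $3$ for \emph{every} $n$. The case $n=1$ was observed in \cite[\S5.3.1]{BR}.

$(b)$ Let $A=k[x,y]/(xy)=k\langle x,y\rangle/(xy,yx)$ and $n=1$. This algebra is quadratic monomial, hence Koszul. So the words in which $x$ and $y$ alternate generate a free resolution $Q\subset R$. Put $a=[x\ep y]$, $b=[y\ep x]$, $f=[x\ep y\ep x]$ and $g=[y\ep x\ep y]$. Then
\[
da=xy,\qquad db=yx,\qquad df=xb-ax,\qquad dg=ya-by .
\]
The element $fy-ab$ is a cycle of degree two in the abelianization of $Q$, and it has bidegree $(2,2)$ in $x,y$.

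In this bidegree, the boundaries of degree two come from $xg-a^2+fy$ and $yf-b^2+gx$. They do not involve $ab$. The corresponding part of $P(Q)$ has basis
\[
(fy)^\n,\quad(gx)^\n,\quad(ab)^\n,\quad f^\n y^\n,\quad g^\n x^\n,\quad a^\n b^\n .
\]
Among the differentials of these six elements, the monomial $(ayx)^\n$ occurs only in $d(ab)^\n$, and $a^\n(xy)^\n$ occurs only in $d(a^\n b^\n)$. So the image of a cycle of $P(Q)$ does not involve $ab$ either. Thus the class of $fy-ab$ in $\rH_2(A,1)$ is not in the image of the trace map.

\subsection{Questions}
1. The differential of $\cL_n(A)$ is given by the universal formula \eqref{pert}, but we have put it in closed form only to the extent of \eqref{syz}. Is there a closed formula in all degrees?

2. Theorem~\ref{main} describes $\DRep_n(A)$ as a module over the algebra of traces. It would be interesting to describe the transferred multiplication on $\cL_n(A)$, and to compare $\cL_n(A)^{\GL}$ with the Lie superalgebra complexes of \cite{BG}.

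\end{document}
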